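\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\G}{\Gamma}
\newcommand{\lra}{\longrightarrow}

\title[A first-order Tits alternative]
{Torsion-free centralizers in linear groups and \\ their application to a first-order Tits alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wilson characterized the solvable groups among finite groups by one first-order sentence, and Borhani and Martin did the same among linear groups. We prove that among finitely generated linear groups, of all dimensions and characteristics at once, being virtually solvable, being virtually nilpotent and being virtually abelian are each expressed by one sentence. Hence so are amenability and polynomial growth. The main new point is that a finitely generated linear group with trivial amenable radical has an element whose centralizer is free abelian. We also obtain one formula which defines the amenable radical of every finitely generated linear group.
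\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper follows a line of work of Wilson \cite{W1}, \cite{W2}, who found a first-order sentence which holds in a finite group exactly when the group is solvable, and a formula which defines the solvable radical of every finite group. Borhani and Martin \cite{BM} recently extended both results to all linear groups. On the other hand, Cornulier and Wilson \cite{CW} showed that no sentence characterizes nilpotency, even among finite groups. For infinite linear groups, the basic dichotomies concern subgroups of finite index. A finitely generated linear group is virtually solvable or contains a non-abelian free group \cite{T}, and it is virtually nilpotent or has exponential growth \cite{T}, \cite{Mi}, \cite{Wo}. The sentences of Wilson and of Borhani and Martin do not see these dichotomies, since they fail in $A_5$ just as they fail in $SL_3(\Z)$. In this paper, we show that both dichotomies can be decided by single sentences.

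To be precise, call a group linear if it embeds in $GL_n(k)$ for some $n$ and some field $k$. Sentences and formulas are first-order, in the language of groups. We consider the following properties of a group $\G$:
\begin{enumerate}
\item (Virtual solvability) $\G$ has a solvable subgroup of finite index;
\item (Virtual nilpotency) $\G$ has a nilpotent subgroup of finite index;
\item (Virtual commutativity) $\G$ has an abelian subgroup of finite index.
\end{enumerate}
We put no bound on $n$, on the characteristic, on the number of generators or on the index. Recall that the amenable radical of $\G$ is its largest amenable normal subgroup.

Our result is the following.

\begin{thm}[Main Theorem]\label{main}
There exist sentences $\sigma_{\rm sol}$, $\sigma_{\rm nil}$, $\sigma_{\rm ab}$ and a formula $\alpha(x)$ without parameters such that for every finitely generated linear group $\G$:
\begin{enumerate}
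\item $\G$ satisfies $\sigma_{\rm sol}$ if and only if $\G$ is virtually solvable;
\item $\G$ satisfies $\sigma_{\rm nil}$ if and only if $\G$ is virtually nilpotent;
\item $\G$ satisfies $\sigma_{\rm ab}$ if and only if $\G$ is virtually abelian;
\item $\alpha(x)$ defines the amenable radical of $\G$.
\end{enumerate}
\end{thm}

It follows that amenability, polynomial growth and $C^*$-simplicity are each expressed by one sentence among finitely generated linear groups (Corollaries \ref{simple} and \ref{growth}).

The theorem is false without finite generation, and it has no analogue for the property of being finite (Section \ref{limits}). We have not been able to decide the corresponding problem for virtually polycyclic groups.

Every finite group has the properties (1)--(3). So we must find a statement which is true in all finite groups and fails in a prescribed infinite part of $\G$. We use the statement that every element is a square or commutes with an involution. Squaring on a centralizer is a familiar way to show that a particular group, such as a free group, is not pseudofinite (cf. \cite{OP}). The difficulty for a general linear group is that its centralizers may contain a great deal of torsion. The key step is to remove it.

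\begin{thm}\label{cent-intro}
Let $\G\neq 1$ be a finitely generated linear group with no non-trivial virtually solvable normal subgroup. Then there exists $a\in \G$ such that $C_\G(a)$ is a non-trivial free abelian group of finite rank.
\end{thm}

We choose $a$ to be semisimple, but regular unipotent modulo several primes. This is possible by a theorem of Larsen and Pink \cite{LP}, and the argument does not distinguish between types of simple groups. Prescribing the local behavior of an element of a Zariski dense subgroup is a method of Prasad and Rapinchuk \cite{PR}, and the finite quotients which we use go back to Weisfeiler \cite{We}. The passage from an arbitrary linear group to a semisimple one is an adaptation of \cite[Section 4]{BM}. For virtual nilpotency we need a different idea: the polynomial $X^2-X+1$ takes invertible values at unipotent operators, whereas the unit equation prevents this along the powers of an operator with an eigenvalue of infinite order.

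The paper is arranged as follows. In Section 2, we introduce the definable quotients which we use. In Section 3, we prove Theorem \ref{cent-intro}. Parts (1) and (4) of the main theorem are proved in Section 4. In Section 5, we apply the unit equation to solvable groups, and parts (2) and (3) are proved in Section 6. Section 7 shows in which directions the theorem cannot be extended. In the appendix, we write down the formulas.

\smallskip

\textbf{Notation.} We write $x^y=y^{-1}xy$, $[x,y]=x^{-1}x^y$, and $g^\G$ for the conjugacy class of $g$. The terms of the lower and upper central series are $\gamma_j$ and $Z_j$, with $\gamma_1(\G)=\G$ and $Z_1=Z$. Algebraic groups are linear, are defined over an algebraically closed field $k$, and are identified with their groups of points. Closure and density refer to the Zariski topology.

\section{Quotients by centralizers of conjugacy classes}\label{quotients}

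We show that a linear group which is not virtually solvable reaches a semisimple group in at most three definable steps.

Following \cite{BM}, for $g\in\G$ let $B(g)=C_\G(g^\G)$. It is a normal subgroup of $\G$. Put
$$\G[g]=\G/B(g),\qquad \G[g_1,\dots,g_r]=\G[g_1,\dots,g_{r-1}][g_r].$$
We call $\G[g_1,\dots,g_r]$ a quotient of depth $r$, and $\G$ itself the quotient of depth $0$. We use the same letter for an element and its images. A first-order statement about $\G[g_1,\dots,g_r]$ is a first-order statement about $g_1,\dots,g_r$ in $\G$, by a translation which does not depend on $\G$ (see the appendix).

Suppose $\G$ is dense in an algebraic group $H$. Then $C_H(g^\G)$ is closed and normalized by $\G$, so it is normal in $H$. It meets $\G$ in $B(g)$. Hence $\G[g]$ is a dense subgroup of $H/C_H(g^\G)$. In particular, it is linear.

\begin{lem}\label{three}
Let $P$ be a perfect normal subgroup of a group $H$. Then the image of $P$ in $H/C_H(P)$ has trivial centralizer.
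\end{lem}
\begin{proof}
Let $L$ be the preimage of this centralizer. Then $[[L,P],P]=1$. By the three subgroups lemma, $L$ centralizes $[P,P]=P$.
\end{proof}

We say that $Q$ is of semisimple type if it is a dense subgroup of an algebraic group $H$ whose identity component $G$ is semisimple and non-trivial, with $C_H(G)=1$.

\begin{lem}\label{sstype}
\begin{enumerate}
\item Let $Q\subset H$ be of semisimple type, and let $N$ be a subgroup of $Q$ whose closure contains $G$. Then $C_Q(N)=1$, and $N$ has no non-trivial solvable normal subgroup.
\item A non-trivial linear group with no non-trivial virtually solvable normal subgroup is of semisimple type.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The first claim is clear. Let $L$ be the closure of a solvable normal subgroup of $N$. It is normalized by $G$. So $L\cap G$ is a solvable normal subgroup of $G$, hence is central, hence is trivial. Then $[L,G]\subset L\cap G=1$, and $L=1$.

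(2) Divide the closure of the group by the radical of its identity component, and then by the centralizer of the identity component. The total kernel is virtually solvable, so it meets our group trivially. Now apply Lemma \ref{three}.
\end{proof}

\begin{prop}\label{reduction}[cf. Theorem 1.4 of \cite{BM}]
Let $\G$ be a linear group and $N$ a normal subgroup which is not virtually solvable. Then $\G$ has a quotient $Q$ of depth at most $3$ which is of semisimple type, and such that the closure of the image of $N$ contains the identity component $G$.
\end{prop}
\begin{proof}
Let $\G$ be dense in $H$. For $g\in\G$, let $D(g)$ be the closure of $\langle g^\G\rangle$.

We first make an observation. Let $N'$ be any normal subgroup of $\G$ which is not virtually solvable. Let $P'$ be the last term of the derived series of the identity component of the closure of $N'$. It is connected, perfect, non-trivial and normal in $H$, and $N'\cap P'$ is dense in it. So there is $g\in N'\cap P'$ whose image in the quotient of $P'$ by its radical is not central. Then $D(g)\subset P'$, and the image of $D(g)$ contains a simple factor. Hence $D(g)$ is not virtually solvable.

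Choose $g_1\in N$ such that $P=D(g_1)$ is minimal subject to not being virtually solvable. Put $N_1=\langle g_1^\G\rangle$. By the observation applied to $N_1$, the group $P$ is connected and perfect. The group $\G_1=\G[g_1]$ is dense in $H_1=H/C_H(P)$. By Lemma \ref{three},
\begin{equation}\label{faithful}
\text{the image of $N_1$ has trivial centralizer in $\G_1$.}
\end{equation}

Replace $H_1$ by its quotient by a closed normal subgroup which meets $\G_1$ trivially and has maximal dimension with this property. Then every closed normal subgroup of $H_1$ of positive dimension meets $\G_1$ non-trivially. If the unipotent radical $U$ of $H_1$ is trivial, put $\G_2=\G_1$ and $H_2=H_1$. Otherwise $Z(U)$ has positive dimension, so it contains an element $g_2\neq 1$ of $\G_1$. In that case put $\G_2=\G_1[g_2]$ and $H_2=H_1/C_{H_1}(g_2^{\G_1})$. Since $U$ centralizes $g_2^{\G_1}$, the group $H_2^0$ is reductive in both cases. By (\ref{faithful}), the image of $N_1$ in $\G_2$ is non-trivial. So the image $P_2$ of $P$ is a non-trivial connected perfect normal subgroup of $H_2^0$, and therefore it is semisimple.

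By density, there is $g_3\in N_1$ whose image in every simple factor of $P_2/Z(P_2)$ is non-trivial. Then the closure of $\langle g_3^{\G_2}\rangle$ is $P_2$, and $Q=\G_2[g_3]$ is dense in $H_3=H_2/C_{H_2}(P_2)$. Since $H_2^0=P_2\,C_{H_2^0}(P_2)$, the identity component of $H_3$ is the image of $P_2$. It has trivial centralizer by Lemma \ref{three}, and the image of $N_1$ is dense in it.
\end{proof}

\section{Torsion-free centralizers in Zariski dense subgroups}\label{centralizers}

Let $\cG$ be the split adjoint group scheme over $\Z$ with a given irreducible root system, and let $\Z[\cG]$ be its coordinate ring. By a Frobenius map we mean an endomorphism some power of which is a standard Frobenius map.

\begin{thm}\label{lp}[Theorem 0.5 of \cite{LP}]
There exist $f_1,\dots,f_r\in \Z[\cG]$ with the following property. Let $\kappa$ be an algebraically closed field, and let $\Delta$ be a finite subgroup of $\cG(\kappa)$. Assume that no non-zero function in the $\kappa$-span of $f_1,\dots,f_r$ vanishes on $\Delta$. Then $\kappa$ has positive characteristic, and there is a Frobenius map $F$ such that the derived group $S$ of $\cG(\kappa)^F$ is simple and
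$$S\subset \Delta\subset \cG(\kappa)^F.$$
\end{thm}

\begin{remark}
The hypothesis in \cite{LP} amounts to saying that $\Delta$ lies in no member of a certain bounded family of proper closed subgroups. Each member lies in the zero set of a non-zero function of bounded degree. So we may take for the $f_i$ all monomials of bounded degree in the matrix entries of an embedding of $\cG$ in $SL_d$.
\end{remark}

We will also use the following standard facts, in which $p$ is the characteristic of $\kappa$.
\begin{enumerate}[(a)]
\item If $\cG(\kappa)^F$ is large enough in terms of the root system, then $S$ is non-abelian, and its index in $\cG(\kappa)^F$ is prime to $p$ and bounded in terms of the root system \cite[Chapter 24]{MT}.
\item $\cG(\kappa)^F$ contains a regular unipotent element \cite[Section 5.1]{C}.
\item Since $\cG$ is adjoint, no non-trivial semisimple element of $\cG(\kappa)$ commutes with a regular unipotent element \cite[Section 5.1]{C}.
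\item The unit group of a finitely generated integral domain is finitely generated \cite[Chapter 2]{L}.
\end{enumerate}

\begin{prop}\label{special}
Let $R$ be a finitely generated subring of $k$, and let $\Delta\subset\cG(R)$ be a subgroup which is dense in $\cG(k)$. Let $B>0$, and let $\ell$ be a prime different from the characteristic of $k$. Then $R$ has a maximal ideal $\fm$ of residue characteristic different from $\ell$ such that the image of $[\Delta,\Delta]$ in $\cG(R/\fm)$ is a non-abelian simple group of order greater than $B$ which contains a regular unipotent element.
\end{prop}
\begin{proof}
Let $s$ be the dimension of the $k$-span of $f_1,\dots,f_r$. Their span over any field which is a quotient of $R$ has dimension at most $s$. This is clear if $k$ has positive characteristic. In characteristic $0$ it holds because the relations among the $f_i$ form a saturated subgroup of $\Z^r$ of rank $r-s$.

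By density, the matrix $(f_i(\delta))_{i,\,\delta\in\Delta}$ has a non-zero $s\times s$ minor $d\in R$. If $d\notin\fm$, then the image of $\Delta$ modulo $\fm$ satisfies the hypothesis of Theorem \ref{lp}. The ring $R$ is a Jacobson domain with finite residue fields at maximal ideals. So we can choose $\fm$ which contains neither $d$ nor $\ell$, and modulo which any given finite set of elements of the infinite group $\Delta$ remains distinct. Thus the image of $\Delta$ can be made as large as we like. Its derived group is the group $S$ of Theorem \ref{lp}, and the claim follows from (a) and (b).
\end{proof}

\begin{lem}\label{kernel}
Let $R$ be as above, and let $\fm$ be a maximal ideal of residue characteristic $p$. Then the kernel of $\cG(R)\lra\cG(R/\fm)$ has no element of prime order $\ell\neq p$.
\end{lem}
\begin{proof}
Write a non-trivial element of the kernel as a matrix $1+x$. By Krull's intersection theorem, there is a largest $j\geq 1$ such that $x\equiv 0$ modulo $\fm^j$. Then $(1+x)^\ell\equiv 1+\ell x\not\equiv 1$ modulo $\fm^{j+1}$.
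\end{proof}

\begin{lem}\label{generic}
Let $H$ be an algebraic group whose identity component $G$ is semisimple, with $C_H(G)=1$. Then $G$ has a dense open subset $\Omega$ such that $C_H(a)$ is a maximal torus of $G$ for all $a\in\Omega$.
\end{lem}
\begin{proof}
Let $T$ be a maximal torus of $G$. An automorphism of $G$ which is the identity on $T$ is conjugation by an element of $T$ \cite[Theorem 9.6.2]{Sp}. Hence $C_H(T)=T$, and the finite group $N_H(T)/T$ acts faithfully on $T$. Let $T'$ be the set of $t\in T$ which lie in the kernel of no root and are fixed by no non-trivial element of $N_H(T)/T$. It is open and dense in $T$. For $t\in T'$, the identity component of $C_H(t)$ is $T$. So $C_H(t)\subset N_H(T)$, and therefore $C_H(t)=T$. The union of the $G$-conjugates of $T'$ is constructible and dense in $G$, so it contains a dense open set.
\end{proof}

\begin{thm}\label{cent}
Let $Q$ be a finitely generated group of semisimple type. Then there exists $a\in Q$, $a\ne 1$, such that $C_Q(a)$ is a free abelian group of finite rank.
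\end{thm}
\begin{proof}
Let $H$ and $G$ be as in the definition. The group $\Lambda=Q\cap G$ is finitely generated and dense in $G$. Let $\pi_i: G\lra \cG_i(k)$ be the projections to the simple factors of the adjoint group. Their kernels have trivial intersection, since $Z(G)=1$. Choose a finitely generated subring $R$ of $k$ such that $\pi_i(\Lambda)\subset\cG_i(R)$ for all $i$.

Apply Proposition \ref{special} to each $\pi_i(\Lambda)$. We apply it once if $k$ has positive characteristic, and twice, with different residue characteristics, if $k$ has characteristic $0$. Composing the reductions with the $\pi_i$, we obtain homomorphisms $\varphi_1,\dots,\varphi_m$ from $\Lambda$ to finite groups. Each $S_j=\varphi_j([\Lambda,\Lambda])$ is a non-abelian simple group which contains a regular unipotent element, and we may arrange that $|S_1|<\dots<|S_m|$. As the $S_j$ are pairwise non-isomorphic, $[\Lambda,\Lambda]$ maps onto $S_1\times\dots\times S_m$. So there is $a_0\in\Lambda$ such that every $\varphi_j(a_0)$ is regular unipotent.

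The group $\Lambda'=\bigcap_j\ker\varphi_j$ has finite index in $\Lambda$, so it is dense in the connected group $G$. Hence we can choose $a\in a_0\Lambda'\cap\Omega$, with $\Omega$ as in Lemma \ref{generic}. Then $T=C_H(a)$ is a torus. In particular $a\neq 1$, and $A=C_Q(a)=\Lambda\cap T$ is abelian. Embed $H$ in $GL_d(k)$ so that $T$ is diagonal. Then $Q\subset GL_d(R')$ for a finitely generated subring $R'$ of $k$, and $A$ is finitely generated by (d).

Suppose that $t\in A$ has prime order $\ell$. Since $t$ lies in a torus, $\ell$ is not the characteristic of $k$. Choose $i$ with $\pi_i(t)\neq 1$. By construction, one of the $\varphi_j$ is the reduction of $\pi_i$ modulo a maximal ideal of residue characteristic different from $\ell$. By Lemma \ref{kernel}, $\varphi_j(t)$ has order $\ell$, so it is a non-trivial semisimple element. It commutes with the regular unipotent element $\varphi_j(a)=\varphi_j(a_0)$. This contradicts (c). Hence $A$ is torsion-free.
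\end{proof}

Theorem \ref{cent-intro} follows from Theorem \ref{cent} and Lemma \ref{sstype}-(2).

Let $\theta$ be the sentence
$$\theta:\quad\text{every element is a square or commutes with an element of order $2$.}$$

\begin{cor}\label{theta}
The sentence $\theta$ holds in every finite group, and fails in every finitely generated group of semisimple type.
\end{cor}
\begin{proof}
An element of odd order is a square, and an element of even order has a power of order $2$. This proves the first claim. For the second, take $a$ as in Theorem \ref{cent}, and put $A=C_Q(a)$. Write $a=b^{2^s}$, where $s\geq 0$ and $b\in A$ is not a square in $A$. Then $C_Q(b)\subset A$. So $b$ commutes with no element of order $2$. A square root of $b$ in $Q$ would lie in $C_Q(b)$, so $b$ is not a square.
\end{proof}

\section{The amenable radical}\label{radical}

We now prove parts (1) and (4) of Theorem \ref{main}. Let $\alpha(x)$ be the formula which says:
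\begin{quote}
for every quotient $Q$ of depth at most $3$, either $Q$ has a non-trivial abelian normal subgroup, or $Q[x]$ satisfies $\theta$.
\end{quote}
Let $\sigma_{\rm sol}$ be the sentence $\forall x\,\alpha(x)$.

\begin{prop}\label{alpha}
Let $\G$ be a finitely generated linear group, let $x\in\G$, and put $N=\langle x^\G\rangle$. The following are equivalent:
\begin{enumerate}
\item $N$ is virtually solvable;
\item $\alpha(x)$ holds;
\item $N$ is amenable.
\end{enumerate}
\end{prop}
\begin{proof}
Assume (1). Then (3) is clear. Let $Q$ be a quotient of $\G$ with no non-trivial abelian normal subgroup, and let $X$ be the image of $N$ in $Q$. The largest solvable normal subgroup of $X$ has finite index in $X$ and is normal in $Q$. If it were non-trivial, the last non-trivial term of its derived series would be an abelian normal subgroup of $Q$. So $X$ is finite. Then $Q[x]=Q/C_Q(X)$ is finite, and it satisfies $\theta$. This proves (2).

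Now assume that $N$ is not virtually solvable. Take $Q$ as in Proposition \ref{reduction}, and let $X$ be the image of $N$. By Lemma \ref{sstype}-(1), $Q$ has no non-trivial abelian normal subgroup, and $Q[x]=Q/C_Q(X)=Q$. By Corollary \ref{theta}, $Q$ does not satisfy $\theta$. So (2) fails.

It remains to see that (3) fails. If $X$ is amenable, then by \cite{T} it has a solvable normal subgroup with locally finite quotient. By Lemma \ref{sstype}-(1), $X$ itself is locally finite. The elements of finite order in $Q$ have bounded order, because their eigenvalues are roots of unity of bounded degree over a finitely generated field. So the closure of $X$ has finite exponent. This is impossible, as it contains a non-trivial torus.
\end{proof}

An element lies in the amenable radical if and only if its normal closure is amenable. So Proposition \ref{alpha} gives Theorem \ref{main}-(4). It also shows that $\G$ satisfies $\sigma_{\rm sol}$ if and only if $\G$ is amenable. By \cite{T}, this happens if and only if $\G$ is virtually solvable. This proves Theorem \ref{main}-(1).

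\begin{cor}\label{simple}
Let $\G$ be a finitely generated linear group. Then $\G$ is amenable if and only if it satisfies $\sigma_{\rm sol}$. Its reduced $C^*$-algebra is simple if and only if it satisfies $\forall x\,(\alpha(x)\to x=1)$.
\end{cor}
\begin{proof}
The first claim was just proved. For the second, the reduced $C^*$-algebra of a linear group is simple if and only if the amenable radical is trivial \cite[Theorem 1.6]{BKKO}.
\end{proof}

\section{Application of the unit equation}\label{units}

We show that the polynomial $\Phi(X)=X^2-X+1$ detects the failure of virtual nilpotency in a solvable linear group. Note that $\Phi(1)=1$ and that $\Phi$ divides $X^6-1$.

\begin{lem}\label{unit}
Let $R$ be a finitely generated integral domain and $\lambda\in R^\times$. If $\Phi(\lambda^j)\in R^\times$ for all $j\geq 1$, then $\lambda$ is a root of unity.
\end{lem}
\begin{proof}
Suppose first that $R$ has characteristic $0$. We may enlarge $R$ so that it contains a root $\zeta$ of $\Phi$. Then $\lambda^j-\zeta$ divides a unit, so both $\zeta^{-1}\lambda^j$ and $1-\zeta^{-1}\lambda^j$ are units. By the theorem of Siegel, Mahler and Lang \cite[Chapter 8]{L}, the equation $u+u'=1$ has finitely many solutions in $R^\times$. So $\lambda$ has finite order.

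Suppose that $R$ has characteristic $p$ and $\lambda$ is not a root of unity. Then $\lambda$ is transcendental over $\F_p$. By Chevalley's theorem, the image of the morphism from ${\rm Spec}\,R$ to the affine line given by $\lambda$ contains all but finitely many closed points. For $p\nmid j$, the polynomial $\Phi(X^j)$ has at least $j$ distinct roots in $\overline{\F}_p$. So for large such $j$, the element $\Phi(\lambda^j)$ lies in a prime ideal of $R$, a contradiction.
\end{proof}

Let $U_i$ be the group of upper unitriangular $n\times n$ matrices whose first $i-1$ superdiagonals are zero. The $i$-th superdiagonal identifies $U_i/U_{i+1}$ with $k^{n-i}$. Conjugation by an upper triangular matrix $b$ multiplies the $s$-th coordinate by
$$\lambda_{s,i}(b)=b_{s,s}^{-1}\,b_{s+i,s+i}.$$
When a group acts on an abelian group $M$, we write $M$ additively and regard it as a right module over the group ring.

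\begin{prop}\label{onto}
Let $\Delta$ be a finitely generated, virtually solvable linear group, $M$ an abelian normal subgroup, and $b\in \Delta$. Assume that $M\Phi(b^j)=M$ for all $j\geq 1$. Then $M(b^m-1)^r=0$ for some $m,r\geq 1$.
\end{prop}
\begin{proof}
By the Lie--Kolchin theorem, we may assume that $\Delta\subset GL_n(R)$, where $R$ is a finitely generated subring of $k$, and that $\Delta$ has a normal subgroup $\Lambda$ of finite index which is upper triangular. Replacing $b$ by a power, we may assume that $b\in\Lambda$ and that each $\lambda_{s,i}(b)$ is either $1$ or of infinite order. Consider the $b$-stable series
$$M\supset M\cap\Lambda\supset M\cap U_1\supset\dots\supset M\cap U_n=0.$$
The element $b$ acts trivially on the first two factors. The remaining factors embed in the modules $R^{n-i}$, on which $b$ acts diagonally.

Since $\Phi(\lambda_{s,i}(b)^j)\neq 0$, the operator $\Phi(b^j)$ is injective on every factor, and hence on the quotient of $M$ by every term of the series. It is surjective on $M$. So it is surjective on every term, and hence on every factor.

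Let $L\subset R$ be the projection of one of the remaining factors to one coordinate, and let $\lambda$ be the corresponding $\lambda_{s,i}(b)$. Then $\Phi(\lambda^j)L=L$ for all $j$. If $L\neq 0$, Krull's intersection theorem shows that every $\Phi(\lambda^j)$ is a unit of $R$. By Lemma \ref{unit}, $\lambda$ is a root of unity, so $\lambda=1$. Thus $b$ acts trivially on all factors of the series.
\end{proof}

For an element $v$ of a group $\Delta$, put $M(v)=Z(B(v))$. It is an abelian normal subgroup of $\Delta$, and $\Delta[v]$ acts on it by conjugation.

\begin{prop}\label{weight}
Let $\G$ be a finitely generated linear group which is virtually solvable but not virtually nilpotent. Then there are a quotient $\Delta$ of depth at most $1$ and elements $v,a\in \Delta$ such that
\begin{enumerate}
\item $v\in M(v)$, and $\Delta[v]$ is virtually nilpotent;
\item $v(a^m-1)^r\neq 0$ in $M(v)$ for all $m,r\geq 1$.
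\end{enumerate}
\end{prop}
\begin{proof}
Let $H\subset GL_n(k)$ be the closure of $\G$, and put $\Lambda=\G\cap H^0$. Then $H^0$ is solvable, $[\Lambda,\Lambda]$ is nilpotent, and $\Lambda$ is not nilpotent. Choose $j\geq 2$ such that the linear span of $\gamma_j(\Lambda)$ in $M_n(k)$ is as small as possible, and put $E=\gamma_j(\Lambda)$. Then $E$ is a nilpotent normal subgroup of $\G$, and it has the same centralizer as $\gamma_r(\Lambda)$ for all $r\geq j$.

For a normal subgroup $N$ of $\G$ or of a quotient of $\G$, put $N_0=N$ and $N_{m+1}=[N_m,\Lambda]$. Say that $\Lambda$ acts nilpotently on $N$ if $N_m=1$ for some $m$. We claim that some quotient $\Delta$ of depth at most $1$ has a normal subgroup $N$, contained in the center of the image of $E$, on which $\Lambda$ does not act nilpotently.

If $\Lambda$ does not act nilpotently on $Z(E)$, take $\Delta=\G$ and $N=Z(E)$. So assume that it does. Put $Y=Z_2(E)$, and choose $m$ such that the linear span of $Y_m$ is as small as possible. Suppose $Y_m$ centralizes $E$. Then $Y_m\subset Z(E)$, so $\Lambda$ acts nilpotently on $Y$, that is, $Y\subset Z_r(\Lambda)$ for some $r\geq j$. Since $Z_r(\Lambda)$ commutes with $\gamma_r(\Lambda)$, the group $Y$ commutes with $E$. Thus $Z_2(E)=Z(E)$, and so $E=Z(E)$. But then $\Lambda$ acts nilpotently on $\gamma_j(\Lambda)$, so $\Lambda$ is nilpotent, a contradiction.

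Hence some $g\in E$ does not centralize $Y_m$. By the choice of $m$, it centralizes none of the groups $Y_{m'}$. Take $\Delta=\G[g]$, and let $N$ be the image of $Y$. As $Z(E)\subset B(g)$, the group $N$ is central in the image of $E$. As no $Y_{m'}$ lies in $B(g)$, the action of $\Lambda$ on $N$ is not nilpotent. This proves the claim.

The group $\Delta$ is dense in a quotient $H'$ of $H$, and the image of $\Lambda$ is dense in the identity component of $H'$. Embed $H'$ in some $GL_{n'}(k)$ so that its identity component is upper triangular. Then $N\subset U_1$, and $\Lambda$ acts non-trivially on some $(N\cap U_i)/(N\cap U_{i+1})$. So there are $v\in N\cap U_i$ and $s$ such that $v_{s,s+i}\neq 0$ and $\lambda_{s,i}$ is non-trivial on $\Lambda$. By connectedness, the finitely generated group $\lambda_{s,i}(\Lambda)$ is infinite. Choose $a\in\Lambda$ such that $\lambda_{s,i}(a)$ has infinite order.

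The $(s,s+i)$ entry of $v(a^m-1)^r\in N$ is $(\lambda_{s,i}(a)^m-1)^r v_{s,s+i}$, which is not zero. Since $N$ is abelian and normal, $\langle v^\Delta\rangle\subset M(v)$. This gives (2) and the first half of (1). Finally, $B(v)$ contains the image of $E$, so $\Delta[v]$ is a quotient of the virtually nilpotent group $\G/E$.
\end{proof}

\section{Virtually nilpotent and virtually abelian groups}\label{nilpotent}

We now prove parts (2) and (3) of Theorem \ref{main}.

For an abelian group $X$, put $X[2]=\{x\in X\,|\, x^2=1\}$ and $X^2=\{x^2\,|\,x\in X\}$. Call $X$ $2$-large if
$$|X[2]|\leq 2\quad\text{and}\quad |X/X^2|>|X[2]|.$$
This is a first-order property. If $X$ is finitely generated of rank $r$, then $|X/X^2|=2^r|X[2]|$. Hence no finite group is $2$-large, and an infinite finitely generated abelian group with cyclic torsion subgroup is $2$-large.

Let $\Delta$ be a group, let $v,a\in\Delta$, and let $w\in M=M(v)$. Define
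\begin{eqnarray*}
A&=&Z(C_{\Delta[v]}(a)),\qquad\qquad\quad K\ =\ \{b\in A\,|\, wb=w\},\\
S&=&\{b\in A\,|\, M\Phi(b)=M\},\qquad \Pi\ =\ \{c\in A\,|\, cS=S\}.
\end{eqnarray*}
Then $A$ is an abelian group containing $a$, and $K$ and $\Pi$ are subgroups of $A$. Put $X(v,a,w)=A/\Pi K$. Let $\sigma_{\rm nil}$ be the conjunction of $\sigma_{\rm sol}$ and the sentence which says:
\begin{quote}
in the quotients $\Delta$ of depth at most $1$, no group $X(v,a,w)$ is $2$-large.
\end{quote}

\begin{prop}\label{nil}
A finitely generated linear group $\G$ satisfies $\sigma_{\rm nil}$ if and only if it is virtually nilpotent.
\end{prop}
\begin{proof}
Suppose $\G$ is virtually nilpotent. Then it satisfies $\sigma_{\rm sol}$. Take any $\Delta,v,a,w$ as above, and let $\Lambda$ be a nilpotent normal subgroup of finite index in $\Delta$. The series $M\supset [M,\Lambda]\supset[[M,\Lambda],\Lambda]\supset\cdots$ is finite and $\Delta$-stable, and $\Lambda$ acts trivially on its factors.

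The group $M$ is finitely generated, so a surjective endomorphism of any quotient of $M$ is injective. It follows that an endomorphism of $M$ which preserves the series is surjective if and only if it is surjective on every factor. So whether $b$ lies in $S$ depends only on $b$ modulo the image of $\Lambda$. Hence $\Pi$ has finite index in $A$. Then $X(v,a,w)$ is finite, and it is not $2$-large.

Conversely, suppose $\G$ satisfies $\sigma_{\rm sol}$ and is not virtually nilpotent. By Theorem \ref{main}-(1), it is virtually solvable. Take $\Delta,v,a$ as in Proposition \ref{weight}. Since $\Delta[v]$ is finitely generated and virtually nilpotent, $A$ is finitely generated, and $\Z[A]$ is Noetherian.

The module $v\Z[A]\subset M$ has finitely many associated primes, and it is killed by a power of their intersection. If each of them contained $a^m-1$ for some $m\geq 1$, they would do so for a common $m$, contrary to Proposition \ref{weight}-(2). So there is $w\in M$ whose annihilator $\fp$ is a prime ideal which contains no $a^m-1$. For this $w$, the group $K$ is the kernel of
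$$A\lra (\Z[A]/\fp)^\times.$$
Thus $A/K$ is an infinite finitely generated subgroup of the multiplicative group of a field. Its torsion subgroup is cyclic.

Let $c\in\Pi$. Since $1\in S$, all powers of $c$ lie in $S$. By Proposition \ref{onto}, $(c^m-1)^r\in\fp$ for some $m,r\geq 1$. Hence $c^m-1\in \fp$, that is, $c^m\in K$. So $\Pi K/K$ is contained in the torsion subgroup of $A/K$. Therefore $X(v,a,w)$ is infinite with cyclic torsion subgroup. It is $2$-large, and $\sigma_{\rm nil}$ fails.
\end{proof}

For $c\in\G$ and $v\in C=C_\G(c)$, put
$$X'(c,v)=\{[v,y]\,|\,y\in C\}\cap Z(C).$$
The elements $y\in C$ with $[v,y]\in Z(C)$ form a subgroup, and $y\mapsto[v,y]$ is a homomorphism on it. So $X'(c,v)$ is an abelian group. Let $\sigma_{\rm ab}$ be the conjunction of $\sigma_{\rm nil}$ and the sentence which says that no group $X'(c,v)$ is $2$-large.

\begin{prop}\label{ab}
A finitely generated linear group $\G$ satisfies $\sigma_{\rm ab}$ if and only if it is virtually abelian.
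\end{prop}
\begin{proof}
By Proposition \ref{nil}, we may assume that $\G$ is virtually nilpotent. Then all its subgroups are finitely generated.

Suppose $\G$ has an abelian normal subgroup of index $m$. If $[v,y]\in X'(c,v)$ with $y\in C$, then $[v,y]$ commutes with $v$ and $y$, so $[v,y]^{m^2}=[v^m,y^m]=1$. Hence every $X'(c,v)$ is finite, and $\sigma_{\rm ab}$ holds.

Suppose $\G$ is not virtually abelian. Let $\Lambda$ be a torsion-free nilpotent normal subgroup of finite index. It is not abelian, so there are $v\in Z_2(\Lambda)$ and $y\in\Lambda$ with $c=[v,y]\neq 1$. Since $c$ is central in $\Lambda$, both $v$ and $y$ lie in $C_\G(c)$, and $c\in X'(c,v)$. Since $v\in\Lambda$ and $\Lambda$ is normal, $X'(c,v)\subset\Lambda$. So $X'(c,v)$ is a non-trivial free abelian group of finite rank, and it is $2$-large.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{cor}\label{growth}
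A finitely generated linear group has polynomial growth if it satisfies $\sigma_{\rm nil}$, and exponential growth otherwise.
\end{cor}
\begin{proof}
Combine Theorem \ref{main}-(2) with the results of Tits, Milnor and Wolf recalled in the introduction.
\end{proof}

Recall that a group is pseudofinite if it satisfies every sentence which holds in all finite groups.

\begin{cor}
Let $(\G_i)$ be a family of finitely generated linear groups, of arbitrary dimensions and characteristics. If their ultraproduct is pseudofinite, then $\G_i$ is virtually abelian for almost all $i$ with respect to the ultrafilter.
\end{cor}
\begin{proof}
All finite groups satisfy $\sigma_{\rm ab}$. Apply \L o\'s's theorem.
\end{proof}

\section{Limits of the main theorem}\label{limits}

We show that finite generation cannot be dropped, and that the list of properties cannot be continued to finiteness.

\begin{prop}
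\begin{enumerate}
\item No set of sentences characterizes the virtually solvable, the virtually nilpotent or the virtually abelian groups among all linear groups.
\item No sentence characterizes the finite groups among finitely generated abelian groups.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Such a set of sentences would hold in all the groups $SL_2(\F_p)$, and hence in a non-principal ultraproduct of them. This ultraproduct is $SL_2(F)$ for a field $F$ of characteristic $0$. It is linear and contains $SL_2(\Z)$.

(2) Let $F_n=\bigoplus_{i\leq n}(\Z/i\Z)^n$. In the non-principal ultraproducts of the groups $F_n$ and of the groups $\Z\oplus F_n$, all Szmielew invariants are infinite. So the two ultraproducts are elementarily equivalent \cite[Appendix A.2]{H}. Hence a sentence which holds in every $F_n$ holds in some $\Z\oplus F_n$.
\end{proof}

By \cite{CW}, the word ``virtually'' cannot be removed from Theorem \ref{main}-(2). One standard class lies between the virtually nilpotent and the virtually solvable groups. Our method detects eigenvalues of infinite order, but it does not tell whether they are algebraic units. So it leaves the following open.

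\begin{ques}
Is there a sentence which holds in a finitely generated linear group exactly when the group is virtually polycyclic?
\end{ques}

\section{Appendix}

We check that the statements used above are first-order.

Define $\beta_0(x)$ to be $x=1$, and put
$$\beta_r(x;g_1,\dots,g_r):\quad \forall z\ \beta_{r-1}([x,g_r^z];g_1,\dots,g_{r-1}).$$
By induction, $\beta_r(x;g_1,\dots,g_r)$ holds exactly when $x$ is trivial in $\G[g_1,\dots,g_r]$. For a formula $\psi$, let $\psi^{g_1,\dots,g_r}$ be the result of replacing each equation $s=t$ in $\psi$ by $\beta_r(st^{-1};g_1,\dots,g_r)$. It says that $\psi$ holds in $\G[g_1,\dots,g_r]$. Put
\begin{eqnarray*}
\theta&:&\forall a\,\exists y\ \big(y^2=a\ \vee\ (y\neq 1\wedge y^2=1\wedge [y,a]=1)\big),\\
\eta&:&\exists y\,\forall z\ \big(y\neq 1\wedge [y,y^z]=1\big).
\end{eqnarray*}
The sentence $\eta$ says that there is a non-trivial abelian normal subgroup. The formula of Section \ref{radical} is
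$$\alpha(x):\quad \bigwedge_{r=0}^3\ \forall g_1\cdots\forall g_r\ \big(\eta^{g_1,\dots,g_r}\vee\theta^{g_1,\dots,g_r,x}\big).$$

For Section \ref{nilpotent}, we describe each subset of $\Delta[v]$ by its preimage in $\Delta$:
\begin{eqnarray*}
x\in M&\Longleftrightarrow&\beta_1(x;v)\wedge\forall y\,\big(\beta_1(y;v)\to[x,y]=1\big),\\
b\in A&\Longleftrightarrow&\forall y\,\big(\beta_1([y,a];v)\to\beta_1([y,b];v)\big),\\
b\in K&\Longleftrightarrow& b\in A\wedge w^b=w,\\
b\in S&\Longleftrightarrow& b\in A\wedge\forall x\in M\ \exists y\in M\ \big(x=y^{b^2}(y^b)^{-1}y\big),\\
c\in \Pi&\Longleftrightarrow& c\in A\wedge\forall b\in A\ (b\in S\leftrightarrow cb\in S).
\end{eqnarray*}
So $X(v,a,w)$ is a quotient of two subgroups which are defined by fixed formulas with parameters $v,a,w$. The group $X'(c,v)$ is likewise defined by a fixed formula with parameters $c,v$. Finally, an abelian group is $2$-large if and only if it has no element of order $2$ and some element is not a square, or it has exactly one element of order $2$ and has three elements which are distinct modulo squares.

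\end{document}
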